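\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{An explicit $\alpha\beta$-set of box dimension $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Hochman's theorem that an
$\alpha\beta$-set can have box dimension $1/2$ when $1,\alpha,\beta$ are
rationally independent. The numbers $\alpha,\beta$ are given by explicit
series, and the orbit by the single rule $W_{n+2}=(W_n)^nW_{n-1}$. The same
method gives box dimension $1/k$ for $k$ independent rotations.

\tableofcontents
\end{abstract}

\section{Introduction}

\subsection{Background and results}

Given real numbers $\alpha,\beta$, a non-empty set $E\subseteq\R/\Z$ is called
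an $\alpha\beta$-set if $E\subseteq(E-\alpha)\cup(E-\beta)$. Examples are
provided by $\alpha\beta$-orbits, that is, infinite sequences in $\R/\Z$ each
of whose increments is $\alpha$ or $\beta$, and by their closures. The basic
question is how small such a set can be when $1,\alpha,\beta$ are rationally
independent.

Answering a question of Engelking \cite{Engelking}, Katznelson
\cite{Katznelson} showed that it can be nowhere dense, and for special
$\alpha,\beta$ can even have Hausdorff dimension zero. Box dimension behaves
differently. Feng and Xiong \cite{FengXiong}, who came to the problem from
embeddings of self-similar sets, proved that the lower box dimension is never
less than $1/2$. Yu \cite{Yu} conjectured that it always equals one, and Baker
\cite{Baker} proved that the upper box dimension is one if exactly one of
$\alpha,\beta$ is a Liouville number. Hochman \cite[Theorem 1.1]{Hochman}
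disproved the conjecture by showing that the value $1/2$ is attained. The
purpose of this note is to give a simpler proof of his theorem.

\begin{thm}[Hochman]\label{thm:main}
For some $\alpha,\beta\in\R$ such that $1,\alpha,\beta$ are rationally
independent, there is a compact $\alpha\beta$-set $E$ with
$\underline{\dim}_BE=\overline{\dim}_BE=1/2$.
\end{thm}

The proof in \cite{Hochman} is a quantitative version of Katznelson's
construction. It obtains $\alpha,\beta$ by infinitely many perturbations of
rational parameters. Each perturbation solves a linear system, which is
controlled through the letter frequencies of recursively defined words, and
each one moves all the points constructed before it. Here $\alpha,\beta$ are
written down at the outset, so none of this analysis arises. We need only two
estimates for one linear recurrence, and they yield the rational independence
as well as the dimension. No result from the literature is used.

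The method extends to more rotations. Hochman suggested in a footnote of
\cite{Hochman} that the value $1/k$ should be attainable with $k$ of them, and
we obtain such an example.

\begin{thm}\label{thm:k}
For every $k\geq2$ there are $\alpha_1,\ldots,\alpha_k\in\R$, with
$1,\alpha_1,\ldots,\alpha_k$ rationally independent, and a non-empty compact
set $E\subseteq\R/\Z$ such that $E\subseteq\bigcup_{i=1}^k(E-\alpha_i)$ and
$\dim_BE=1/k$.
\end{thm}

For $k\geq3$ the general lower bound in \cite{FengXiong} is $1/(k+1)$, and we
do not know whether $1/k$ is the least possible value.

\subsection{Related constructions}

From \cite{Katznelson,Hochman} we keep the idea of building the orbit by
repeating paths that almost close up, and of bounding covering numbers by the
lengths of these paths.

The other close precedent is in the theory of interval translation maps.
Extending an example of Boshernitzan and Kornfeld \cite{BK}, Bruin and
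Troubetzkoy \cite{BT} studied a family of such maps whose attractors, viewed in
the circle, are $\alpha\beta$-sets. They coded them by sequences of
three-letter substitutions. The substitution with parameter $m$ has eigenvalues
of approximate size $\sqrt m,\sqrt m,1/m$, and they showed that the dimension
of the corresponding self-similar attractor tends to $1/2$ as $m\to\infty$.
Their covering estimate allows $m$ to vary, and may well give another route to
Theorem \ref{thm:main}. Our recurrence has the same pattern of growth and
decay, but we need no map, induction scheme or parameter space.

Evaluating words on a contracting vector is the idea behind Rauzy fractals
\cite{Rauzy}; Boyland and Severa \cite{BS} apply it to sequences of
substitutions of the Bruin--Troubetzkoy type. The digit expansions in Lemma
\ref{lem:lower} are of the kind introduced by Dumont and Thomas \cite{DT}. Our
series are values of Wright's generalized Bessel function \cite{Wright}, and
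the proofs of independence are instances of the classical determinant argument
of Siegel \cite{Siegel}.

\subsection{Organization}

After fixing notation in Section \ref{sec:notation}, we prove Theorem
\ref{thm:main} in Section \ref{sec:half}. Section \ref{sec:k} gives the changes
needed for Theorem \ref{thm:k}.

\section{Notation}\label{sec:notation}

For $E\subseteq\R/\Z$, let $N(E,\rho)$ be the least number of closed arcs of
length at most $\rho$ that cover $E$. The upper and lower box dimensions
$\overline{\dim}_BE$ and $\underline{\dim}_BE$ are the upper and lower limits
of $\log N(E,\rho)/\log(1/\rho)$ as $\rho\to0$, and $\dim_BE$ is their common
value when they agree. Since $N(E,\rho)$ is monotone in $\rho$, both can be
computed along any sequence $\rho_n\searrow0$ with
$\log\rho_{n+1}/\log\rho_n\to1$.

For words we follow \cite{Hochman}. If $W$ is a finite word with $a$ letters
$x$ and $b$ letters $y$, its length is $|W|=a+b$ and its endpoint is
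\[
W(\alpha,\beta)=a\alpha+b\beta\bmod1.
\]
Both are additive under concatenation. For a finite or infinite word $W$, the
orbit $W[\alpha,\beta]$ is the set of endpoints of the finite prefixes of $W$,
including the empty one.

\section{An $\alpha\beta$-set of box dimension $1/2$}\label{sec:half}

\subsection{Sketch of the construction}

If words are built by the rule $W_{n+2}=(W_n)^nW_{n-1}$, then their lengths and
their endpoints both obey the recurrence
\begin{equation}\label{eq:rec}
q_{n+2}=nq_n+q_{n-1}\qquad(n\geq1).
\end{equation}
A positive solution, such as the lengths, gains a factor of about $n$ every
\emph{two} steps. There is also a solution in which the terms on the right
nearly cancel, and it loses a factor of about $n$ at \emph{every} step. We take
$1,\alpha,\beta$ to be its initial values. The orbit is then approximated to
within about $1/n!$ by about $\sqrt{n!}$ points, which accounts for the
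exponent $1/2$.

\subsection{The construction}

For $n\geq0$ let
\[
s_n=\sum_{j=0}^{\infty}\frac{(-1/2)^j}{j!\,(n+2j)!},\qquad
\theta_n=(-1)^n\frac{s_n}{s_0}
\]
(we check below that $s_0>0$). Thus $\theta_0=1$, and we set
\[
\alpha=\theta_1\approx-1.2152,\qquad\beta=\theta_2\approx0.6347.
\]
Let $W_0$ be the empty word, let $W_1=x$ and $W_2=y$, and define
\begin{equation}\label{eq:words}
W_{n+2}=(W_n)^nW_{n-1}\qquad(n\geq1).
\end{equation}
For example, $W_3=x$, $W_4=y^2x$, $W_5=x^3y$ and $W_6=(y^2x)^4x$. Each of
$W_2,W_4,W_6,\ldots$ is a proper prefix of the next, so they converge to an
infinite word $W$. Let
\[
E=\overline{W[\alpha,\beta]}.
\]
The set $X=W[\alpha,\beta]$ satisfies $X\subseteq(X-\alpha)\cup(X-\beta)$.
Taking closures, we see that $E$ is a compact $\alpha\beta$-set.

\subsection{Analysis of the construction}

\begin{lem}\label{lem:growth}
Every real solution $(q_n)_{n\geq0}$ of \eqref{eq:rec} satisfies
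$|q_n|\leq C\sqrt{n!}$, where $C=\max\{|q_0|,|q_1|,|q_2|\}$.
\end{lem}

\begin{proof}
By induction, $|q_{n+2}|\leq C(n+1)\sqrt{n!}\leq C\sqrt{(n+2)!}$.
\end{proof}

\begin{lem}\label{lem:decay}
The sequence $(\theta_n)$ solves \eqref{eq:rec}, and
\begin{equation}\label{eq:size}
\frac34\leq n!\,|\theta_n|\leq\frac43.
\end{equation}
\end{lem}

\begin{proof}
The series for $s_n$ alternates, and in absolute value each term is at most a
quarter of the previous one. Hence $3/4\leq n!\,s_n\leq1$, which gives
\eqref{eq:size}. Subtracting term by term,
\[
s_{n-1}-ns_n=\sum_{j=1}^{\infty}\frac{2j\,(-1/2)^j}{j!\,(n+2j)!}=-s_{n+2},
\]
and multiplying by $(-1)^{n-1}/s_0$ gives
$\theta_{n-1}+n\theta_n=\theta_{n+2}$.
\end{proof}

The lengths $|W_n|$ solve \eqref{eq:rec} with initial values $0,1,1$. The
endpoints $W_n(\alpha,\beta)$ solve it in $\R/\Z$ with initial values
$\theta_0,\theta_1,\theta_2\bmod1$. The two lemmas therefore give
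\begin{equation}\label{eq:key}
|W_n|\leq\sqrt{n!},\qquad W_n(\alpha,\beta)=\theta_n\bmod1.
\end{equation}

\begin{lem}\label{lem:indep}
The numbers $1,\alpha,\beta$ are rationally independent.
\end{lem}

\begin{proof}
If not, then all three lie in $\Q+\Q\xi$, where $\xi$ is one of $\alpha,\beta$.
Clearing denominators, we find integers $d\geq1$ and $p_n,q_n$ such that
\[
d\theta_n=p_n+q_n\xi
\]
for $n=0,1,2$. We write $d\xi$ itself as $0+d\xi$, so that $q_1$ or $q_2$ is
non-zero. Extend $(p_n)$ and $(q_n)$ to integer solutions of \eqref{eq:rec}.
The identity above then holds for all $n$, and by Lemmas \ref{lem:growth} and
\ref{lem:decay},
\[
p_nq_{n+1}-p_{n+1}q_n=d(\theta_nq_{n+1}-\theta_{n+1}q_n)
=O\Bigl(\frac{\sqrt{(n+1)!}}{n!}\Bigr)\longrightarrow0.
\]
The left side is an integer, so it vanishes for large $n$, and $q_n/\theta_n$
is eventually constant. Since $\theta_n\to0$, the integers $q_n$ are eventually
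zero. Running \eqref{eq:rec} backwards shows that they are all zero, a
contradiction.
\end{proof}

\subsection{Estimating the dimension}

\begin{lem}\label{lem:upper}
$\overline{\dim}_BE\leq1/2$.
\end{lem}

\begin{proof}
Let $E_n=\bigcup_{m\leq n}W_m[\alpha,\beta]$. By \eqref{eq:words} and
\eqref{eq:key}, for $j\geq1$ every point of $W_{j+2}[\alpha,\beta]$ has the
form $i\theta_j+t$, with $0\leq i\leq j$ and
$t\in W_j[\alpha,\beta]\cup W_{j-1}[\alpha,\beta]$. So every point of $E_{j+2}$
is within $j|\theta_j|$ of $E_{j+1}$. Fix $n\geq1$. Iterating, every point of
$\bigcup_mE_m$, and hence every point of $E$, is within
\[
\sum_{j>n}j|\theta_j|\leq\frac43\sum_{j>n}\frac1{(j-1)!}\leq\frac3{n!}
\]
of $E_{n+2}$. By \eqref{eq:key},
\[
N(E,6/n!)\leq|E_{n+2}|\leq1+(n+2)\sqrt{(n+2)!}=(n!)^{1/2+o(1)}.
\]
Since $\log(n+1)!/\log n!\to1$, the lemma follows.
\end{proof}

The matching lower bound is now a special case of the Feng--Xiong theorem, but
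in this example it is easy to see directly.

\begin{lem}\label{lem:lower}
$\underline{\dim}_BE\geq1/2$.
\end{lem}

\begin{proof}
Let $n\geq2$ be even and choose integers $0\leq d_j<j$ for $j=2,4,\ldots,n$.
There are $2\cdot4\cdots n\geq\sqrt{n!}$ choices. The word
\[
(W_n)^{d_n}(W_{n-2})^{d_{n-2}}\cdots(W_2)^{d_2}
\]
is a prefix of $W_{n+2}$, because $d_n<n$ and, by induction, the part after
$(W_n)^{d_n}$ is a prefix of $W_n$. Thus $E$ contains all the sums
$\sum_jd_j\theta_j$ modulo one.

By \eqref{eq:size} and the telescoping identity $\sum_{i>m}(i-1)/i!=1/m!$,
these sums lie in $[-2,2]$. For the same reason, if $j$ is the least index at
which two choices differ, then the sums differ in $\R$ by at least
\[
|\theta_j|-\sum_{i>j+1}(i-1)|\theta_i|
\geq\frac1{j!}\Bigl(\frac34-\frac4{3(j+1)}\Bigr)>\frac1{4\cdot n!}.
\]
An arc of length at most $\rho=1/(4\cdot n!)$ lifts to at most five intervals
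in $[-2,2]$, and each of them contains at most one sum. Hence
$N(E,\rho)\geq\sqrt{n!}/5$. Since $\log(n+2)!/\log n!\to1$, the lemma follows.
\end{proof}

Lemmas \ref{lem:indep}, \ref{lem:upper} and \ref{lem:lower} together prove
Theorem \ref{thm:main}.

\section{Box dimension $1/k$ for $k$ rotations}\label{sec:k}

In this section we prove Theorem \ref{thm:k}. The case $k=2$ is Theorem
\ref{thm:main}, so fix $k\geq3$.

\subsection{The construction}

In place of \eqref{eq:rec} we use
\begin{equation}\label{eq:reck}
q_{n+k}=nq_n+q_{n-1}\qquad(n\geq1).
\end{equation}
Since $(n+1)^k\,n!\leq(n+k)!$, the induction in Lemma \ref{lem:growth} shows
that every solution is $O((n!)^{1/k})$. Put $z=(-1)^{k+1}/k$ and
\[
s_n=\sum_{j=0}^{\infty}\frac{z^j}{j!\,(n+kj)!},\qquad
\theta_n=(-1)^n\frac{s_n}{s_0}.
\]
In absolute value each term of the series is at most $1/(k\cdot k!)\leq1/18$
times the previous one. So $|n!\,s_n-1|\leq1/17$, and \eqref{eq:size} still
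holds. Subtracting term by term gives $s_{n-1}-ns_n=kzs_{n+k}$, so $(\theta_n)$
solves \eqref{eq:reck}.

For $1\leq i\leq k$ let $\alpha_i=\theta_i$, and let the letter $x_i$ stand for
a step of size $\alpha_i$. Let $W_0$ be empty, let $W_i=x_i$ for
$1\leq i\leq k$, and define $W_{n+k}=(W_n)^nW_{n-1}$ for $n\geq1$. Then $W_n$
has length $O((n!)^{1/k})$ and endpoint $\theta_n\bmod1$. Let $E$ be the
closure of the orbit of the infinite word $\lim_mW_{mk}$. As before,
$E\subseteq\bigcup_{i=1}^k(E-\alpha_i)$.

\subsection{Analysis of the example}

Define $E_n$ as in Lemma \ref{lem:upper}. Every point of $E_{j+k}$ is within
$j|\theta_j|$ of $E_{j+k-1}$, so the same summation gives
\[
N(E,6/n!)\leq|E_{n+k}|\leq(n!)^{1/k+o(1)}.
\]
In the proof of Lemma \ref{lem:lower}, take $n$ divisible by $k$ and
$j=k,2k,\ldots,n$. There are now $k\cdot2k\cdots n\geq(n!)^{1/k}$ choices of
digits. The estimates on the sums used only \eqref{eq:size} and the fact that
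the indices are at least $2$ and at least $2$ apart. Hence
$N(E,1/(4\cdot n!))\geq(n!)^{1/k}/5$, and we conclude that $\dim_BE=1/k$.

It remains to prove independence. Let $G\subseteq\R$ be the group generated by
$\theta_0,\ldots,\theta_k$, let $\xi=(\xi_1,\ldots,\xi_r)^T$ be a $\Z$-basis of
$G$, and suppose that $r\leq k$. Let $v_n\in\Z^r$ be the coordinate vector of
$\theta_n\in G$. These vectors satisfy \eqref{eq:reck}, so their entries are
$O((n!)^{1/k})$. Since \eqref{eq:reck} can be run backwards over $\Z$, the
numbers $\theta_n,\ldots,\theta_{n+k}$ generate $G$ for every $n$. Therefore
some $r$ of the vectors $v_n,\ldots,v_{n+k}$ are the rows of a non-singular
integer matrix $A_n$. Replacing the first column of $A_n$ by $A_n\xi$
multiplies the determinant by $\xi_1$, and the entries of the new column are
among $\theta_n,\ldots,\theta_{n+k}$. Expanding along this column,
\[
|\xi_1|\leq|\xi_1\det A_n|
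=O\Bigl(\frac{((n+k)!)^{(r-1)/k}}{n!}\Bigr)\longrightarrow0,
\]
because $(r-1)/k<1$. This contradicts $\xi_1\neq0$. Hence $r=k+1$, so
$1,\alpha_1,\ldots,\alpha_k$ are rationally independent, and Theorem
\ref{thm:k} is proved.

\end{document}
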